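# Optimal Geometric Uncertainty Relations for Cyclically Driven Transport at Any Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyclic driving can beat the thermodynamic uncertainty relation. Its frequency-response and geometric replacements lose the geometrically pumped current, and so become empty for a slow pump. Here we derive a stronger relation that retains this current. It holds for finite Markov jump networks at any speed and any bias. The new term is controlled by the projective radius of the loop traced by a metric on counting fields, and its coefficient is optimal. For an unbiased pump it raises the bound from order $\tau^{-2}$ to order one in the period $\tau$. We also bound the full generating function, and prove that the depth of the rate modulation and the number of states limit the violation of the steady-state relation at all frequencies. Two-level and ring pumps illustrate the results analytically.

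*Introduction.*—Periodic modulation can move particles or heat through a small system without a static bias. In the slow limit, the amount transferred is the flux of a curvature through the control loop [1], subject to no-pumping restrictions [2]. Pumps also escape the thermodynamic uncertainty relation (TUR). If $Q$ and $V$ are the mean and variance of a current and $\Sigma$ is the entropy production, steady states obey $V\Sigma\ge 2Q^2$ [3,4]. Under cyclic driving, the ratio $2Q^2/(V\Sigma)$ can be arbitrarily large [5].

Wang and Ren [6] split the counting statistics of a driven device into dynamic, curvature and metric parts. For near-adiabatic driving they obtained the geometric TUR

$$\tfrac12V\Sigma\ge (Q_{\rm dyn}-Q_{\rm metr})^2. \tag{1}$$

The three parts of the mean per cycle scale as $\tau$, $\tau^0$ and $\tau^{-1}$. Equation (1) is therefore the slow-driving form of the Koyuk–Seifert relation [7],

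$$\tfrac12V\Sigma\ge Q'^2,\qquad Q':=\tau\,\partial_\tau Q . \tag{2}$$

Recent exact fluctuation-response identities [8,9] sharpen Eq. (2) by subtracting the variance due to the initial state, a correction that vanishes per cycle at long times. Other periodic TURs require a time-symmetric protocol [10] or linear response [11], or replace $\Sigma$ by an auxiliary cost [12,13].

However, the pumped current $Q_{\rm curv}$ drops out of Eqs. (1) and (2). For a slow unbiased pump, their left sides stay finite while their right sides decay as $\tau^{-2}$. This leaves three questions. What does precise geometric pumping cost? Which property of the loop permits a violation of the steady-state TUR? Can that violation be bounded from the protocol alone?

In this Letter we answer these questions for jump processes. We add to Eq. (2) a term containing the pumped current, show that its coefficient cannot be improved, and bound the coefficient uniformly in the driving speed.

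*Setups.*—Consider $N\ge2$ states on a connected graph, with parallel edges allowed for different reservoirs. An edge $e$ oriented from $i$ to $j$ has forward and backward rates $k_e^\pm(t)$. They are $\tau$-periodic, piecewise continuous, and bounded away from zero and infinity. In the cyclic state $p(t)$, the fluxes are $w_e^+=k_e^+p_i$ and $w_e^-=k_e^-p_j$. The edge current, force and conductance are

$$J_e=w_e^+-w_e^-,\qquad F_e=\ln\frac{w_e^+}{w_e^-},\qquad \ell_e=\frac{J_e}{F_e}>0 .$$

Thus $\ell_e$ is the logarithmic mean of $w_e^\pm$. With $(\nabla\phi)_e=\phi_j-\phi_i$, the master equation is $\dot p=\nabla^{\rm T}J$.

A jump along or against $e$ changes the measured current by $\pm d_e(t)$. The increments are bounded, piecewise continuous and periodic, so heat currents are included. Let $\mathcal G(\chi)$ be the long-time cumulant generating function (CGF) per cycle, with $Q=\partial_\chi\mathcal G(0)$ and $V=\partial_\chi^2\mathcal G(0)$. The derivative $Q'$ is taken at fixed protocol shape. For edge fields we define

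$$\langle x,y\rangle=\int_0^\tau\! dt\sum_e\ell_ex_ey_e ,$$

so that $Q=\langle d,F\rangle$ and $\Sigma=\|F\|^2$.

*Projective Geometry of Counting Statistics.*—Following the housekeeping–excess decomposition of Refs. [14,15], we split each edge field at each instant as $x=x^{\rm c}+x^{\rm g}$. Here $x^{\rm g}$ is a gradient and $\ell x^{\rm c}$ is divergence free, so the two parts are orthogonal. This defines three currents at any speed:

$$Q_{\rm cyc}=\langle d^{\rm c},F^{\rm c}\rangle,\qquad Q_{\rm pump}=Q-Q_{\rm cyc},\qquad Q_{\rm lag}=Q_{\rm cyc}-Q' . \tag{3}$$

Adding a *static* gradient to $d$ leaves $\mathcal G$ unchanged. We use this freedom to define the tilt of the loop,

$$s=\min_{\bar\phi\in\mathbb R^N}\frac{\|d^{\rm g}+\nabla\bar\phi\|}{\|d^{\rm c}\|}, \tag{4}$$

with $s=\infty$ if $d^{\rm c}\equiv0$. The tilt is controlled by the quadratic form

$$\mathsf G_t(\chi,\phi)=\sum_e\ell_e(t)\,[\chi d_e(t)+(\nabla\phi)_e]^2, \tag{5}$$

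where $\phi$ is taken modulo constants. This form is a metric on counting fields whenever $d(t)$ is not a gradient. Let $R$ be the infimum of all $r$ for which

$$\lambda(t)\,\mathsf G_0\le \mathsf G_t\le e^{r}\lambda(t)\,\mathsf G_0\quad\text{for all }t,$$

with some fixed positive definite $\mathsf G_0$ and some $\lambda(t)>0$. Then $R$ is the circumradius of the loop $\mathsf G_t$ in Hilbert's projective metric. We prove in Sec. II of the Supplement that

$$s\le\sinh(R/2). \tag{6}$$

For constant increments, $R\le r$ whenever the ratios $\ell_e(t)/\bar\ell_e$ to some fixed conductances differ between edges by at most a factor $e^r$.

*Geometric TURs and Fluctuations.*—Our main result is that, at any speed and bias,

$$\boxed{\;\tfrac12V\Sigma\;\ge\;Q_{\rm cyc}^2+Q_{\rm lag}^2+\max\Big\{2|Q_{\rm cyc}Q_{\rm lag}|,\ \frac{Q_{\rm pump}^2}{s^2}\Big\}.\;} \tag{7}$$

By Eq. (6), $s$ may be replaced by $\sinh(R/2)$. If $s=0$, then $Q_{\rm pump}=0$ and the quotient is read as zero. The proof is in Secs. I and II.

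Since $Q'=Q_{\rm cyc}-Q_{\rm lag}$, the first entry of the maximum already implies Eq. (2). That entry is a finite-time analogue of a short-time Langevin bound of Kamijima *et al.* [16]. The second entry is the new ingredient.

Suppose first that the frozen rates satisfy detailed balance at each instant, with equilibrium state $\pi(t)$. Then $F=-\nabla\ln(p/\pi)$, so $Q_{\rm cyc}=0$ and

$$\tfrac12V\Sigma\ge Q'^2+\frac{Q^2}{s^2}\ge Q'^2+\frac{Q^2}{\sinh^2(R/2)} . \tag{8}$$

For $Q\neq0$ and finite $s$, this is strictly stronger than Eq. (2) at every speed. In the near-adiabatic regime its right side becomes

$$Q_{\rm metr}^2+\frac{(Q_{\rm curv}+Q_{\rm metr})^2}{\sinh^2(R/2)},$$

which exceeds that of Eq. (1) by a factor of order $\tau^2$ when $Q_{\rm curv}\ne0$.

For Arrhenius rates, the slow-limit conductances are proportional to $e^{-B_e(t)}$, where $B_e$ are the barriers. With constant increments, $R$ then depends on the barrier modulation only. Equation (8) thus quantifies the adiabatic no-pumping theorem [2]: modulation of radius $R\ll1$ requires $V\Sigma\gtrsim8Q^2/R^2$, however the wells are driven.

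For an arbitrary bias, Eq. (7) and the Cauchy–Schwarz inequality give

$$\frac{2Q^2}{V\Sigma}\le1+s^2\le\cosh^2(R/2). \tag{9}$$

For constant increments, a bound of this type can also be extracted from Ref. [12] using Kantorovich's inequality. Within linear response, Ref. [11] obtained a related prefactor from the asymmetry of the Onsager matrix.

The same geometry constrains the whole CGF. For every real $\chi$,

$$\mathcal G(\chi)\ge\chi Q+\frac{\chi^2}{\Sigma}\Big(Q_{\rm cyc}^2+\frac{Q_{\rm pump}^2}{s^2}\Big). \tag{10}$$

The rate function of an unbiased pump therefore obeys $I(q)\le s^2\Sigma\,(q-Q)^2/(4Q^2)$.

The coefficient $s$ is optimal for each loop separately. Take any graph and any closed $C^1$ curve of positive conductances and increments with $0<s<\infty$. Section III constructs rates that realize this curve and approach equality in Eq. (7), for any prescribed ratio $Q_{\rm pump}:Q_{\rm cyc}$. The same construction approaches equality in the first inequalities of Eqs. (8) and (9). The two-level pump below attains Eq. (6), so the functions $\sinh^2$ and $\cosh^2$ are also optimal.

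*Bounds from the Protocol Alone.*—The radius $R$ involves the cyclic state, which fast driving can push far from any frozen steady state. We now remove this dependence. Define

$$\mathcal D(p,q)=\max_i\ln\frac{p_i}{q_i}-\min_i\ln\frac{p_i}{q_i}.$$

For a positive reference distribution $\bar\pi$, set $n=N-1$ if $\bar\pi$ is uniform and $n=2^N-2$ otherwise. Let $R_0$ be the radius computed from the frozen steady states $\pi(t)$ in place of $p(t)$. Section IV proves that

$$\max_t\mathcal D(\pi(t),\bar\pi)\le A\quad\Longrightarrow\quad R\le R_0+(n+1)A . \tag{11}$$

Both $R_0$ and $A$ depend only on the curve in parameter space, and not on how fast it is traversed.

There is an equally direct statement for the rates. Suppose that the increments are constant and $\bar k_e^\pm\le k_e^\pm(t)\le e^A\bar k_e^\pm$, where the static rates $\bar k$ have steady state $\bar\pi$. Then $R\le(n+1)A$, and

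$$\frac{2Q^2}{V\Sigma}\le\cosh^2\frac{(n+1)A}{2}. \tag{12}$$

This holds for every waveform, frequency and static bias, and reduces to the steady-state TUR at $A=0$. Unlimited precision at vanishing cost, as in Ref. [5], therefore requires unlimited modulation depth or an unlimited number of states.

*Two-Level Pumps.*—Consider two levels coupled with strengths $\Gamma_1,\Gamma_2$ to two reservoirs that share their temperature and chemical potential. Both edges carry the same force, so $\ell_1/\ell_2=\Gamma_1/\Gamma_2$ at any speed. For the particle current, $e^{2R}$ is the ratio of the largest to the smallest value of $\Gamma_1/\Gamma_2$.

Section V solves a weakly driven quantum dot with $\Gamma_1+\Gamma_2=1$ and square-wave couplings. The result is

$$\frac{V\Sigma}{2Q^2}=\frac1{\sinh^2(R/2)}+b,\qquad b=\frac{Q'}{Q}=\frac4\tau\tanh\frac\tau4 . \tag{13}$$

Equation (2) bounds this ratio by $b^2$, whereas Eq. (8) gives $\sinh^{-2}(R/2)+b^2$. Equation (8) is thus saturated in both the slow and the fast limit. Equation (2) is saturated in neither.

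The heat pump in Sec. IV of the supplement of Ref. [6] has equal couplings, a driven level spacing $\omega$, and a driven temperature. For it we find, at any speed and amplitude,

$$\tfrac12V\Sigma\ge Q'^2+\Big(\frac{\omega_{\max}+\omega_{\min}}{\omega_{\max}-\omega_{\min}}\Big)^2Q^2 . \tag{14}$$

*Ring Pump.*—The dependence on $N$ in Eq. (12) cannot be removed. For a ring with all rates in $[1,e^A]$, Eq. (12) limits the violation to $\cosh^2(NA/2)\le e^{NA}$. For even $N$, a slowly travelling triangular well achieves at least $(1-\epsilon)^2/\epsilon$ whenever $\epsilon=N^2e^{2A-NA/2}<1$ (Sec. V). At fixed $A$, the largest violation therefore grows exponentially in $N$, and Eq. (12) gives the growth rate to within a factor of two.

*Summary.*—We have obtained a geometric TUR that holds at any speed, contains the pumped current with an optimal coefficient, and implies the bounds of Refs. [6,7] for the cyclic state. We have also shown that bounded modulation of a finite network can violate the steady-state TUR only by a bounded factor.

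The results concern long-time cumulants of jump processes. For work-like increments, which are pure time-dependent gradients, $s=\infty$ and Eq. (7) reduces to Eq. (2). We do not know whether the exponent $2^N-2$ in Eq. (12) can be lowered to a polynomial. Extensions to coherent quantum pumps also remain open.

---

# Supplement

## I. Exact Counting Statistics

**This section derives the identities on which the bounds rest.**

The variance and response formulas below are known [8,9], and the quadratic estimate is the dual form of that in Ref. [4]. We derive them for completeness.

The one-period propagator of the tilted generator is a positive matrix. Its Perron eigenvalue $e^{\mathcal G(\chi)}$ is simple and analytic in $\chi$. The backward equation therefore has a positive solution $e^{\Psi_i(t)}$, analytic in $\chi$, with $\Psi_i(0)=\Psi_i(\tau)+\mathcal G$ and $\Psi=0$ at $\chi=0$. Writing $x=\chi d+\nabla\Psi$, it reads

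$$\dot\Psi_i=-\sum_{e\text{ from }i}k_e^+(e^{x_e}-1)-\sum_{e\text{ into }i}k_e^-(e^{-x_e}-1).$$

Integrating $d(p\cdot\Psi)/dt$ over a period, with $\dot p=\nabla^{\rm T}J$, gives

$$\mathcal G=\chi\langle d,F\rangle+\int_0^\tau\! dt\sum_e\big[w_e^+(e^{x_e}-1-x_e)+w_e^-(e^{-x_e}-1+x_e)\big]. \tag{S1}$$

*Variance.* Expand $\Psi=\chi\psi+O(\chi^2)$ and set $h=d+\nabla\psi$. The logarithmic mean is at most the arithmetic mean, so

$$V=\int_0^\tau\! dt\sum_e(w_e^++w_e^-)h_e^2\ge2\|h\|^2 . \tag{S2}$$

For a vector $y$, let $J[y]_e=k_e^+y_i-k_e^-y_j$. At first order in $\chi$, the backward equation becomes

$$y\cdot\dot\psi=-J[y]\cdot h\quad\text{for all }y,\qquad\psi_i(0)=\psi_i(\tau)+Q . \tag{S3}$$

*Response.* Stretching the period by a factor is equivalent to multiplying all rates by that factor. Let $y(t)$ be the derivative of the cyclic state with respect to this factor, evaluated at one. It is periodic, sums to zero, and satisfies

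$$\dot y=\nabla^{\rm T}(J+J[y]),\qquad Q'=\int_0^\tau dt\,(J+J[y])\cdot d .$$

By Eq. (S3),

$$0=\int_0^\tau dt\,\frac{d}{dt}(y\cdot\psi)=\int_0^\tau dt\,\big[(J+J[y])\cdot\nabla\psi-J[y]\cdot h\big].$$

Adding this to the expression for $Q'$ yields

$$Q'=\langle h,F\rangle . \tag{S4}$$

*Quadratic estimate.* Write $w^\pm=ge^{\pm F/2}$ on one edge. The function $\cosh\sqrt u$ is convex for $u\ge0$, and its tangent at $u=F^2/4$ gives

$$2g\big[\cosh(x+F/2)-\cosh(F/2)\big]\ge\ell\,(x^2+xF).$$

Each bracket in Eq. (S1) is therefore at least $\ell_ex_e^2$. Since $x^{\rm c}=\chi d^{\rm c}$,

$$\mathcal G(\chi)\ge\chi Q+\chi^2\|d^{\rm c}\|^2 . \tag{S5}$$

## II. Derivation of the Geometric TURs

**We prove Eqs. (6)–(10).**

Orthogonality gives $Q_{\rm pump}=\langle d^{\rm g},F^{\rm g}\rangle$. For any static $\bar\phi$, periodicity gives

$$\langle\nabla\bar\phi,F^{\rm g}\rangle=\langle\nabla\bar\phi,F\rangle=\int_0^\tau dt\,\bar\phi\cdot\dot p=0 .$$

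Hence $Q_{\rm pump}=\langle d^{\rm g}+\nabla\bar\phi,F^{\rm g}\rangle$. Moreover $h^{\rm c}=d^{\rm c}$, so Eq. (S4) gives $Q_{\rm lag}=-\langle h^{\rm g},F^{\rm g}\rangle$. Choose the minimizing $\bar\phi$ in Eq. (4). The Cauchy–Schwarz inequality then gives

$$|Q_{\rm cyc}|\le\|d^{\rm c}\|\|F^{\rm c}\|,\qquad|Q_{\rm lag}|\le\|h^{\rm g}\|\|F^{\rm g}\|,\qquad|Q_{\rm pump}|\le s\|d^{\rm c}\|\|F^{\rm g}\| . \tag{S6}$$

The last inequality is omitted when $s=\infty$. It is the key step, because it pairs the *cyclic* part of the noise with the *gradient* part of the dissipation.

By Eq. (S2),

$$\tfrac12V\Sigma\ge\|d^{\rm c}\|^2\|F^{\rm c}\|^2+\|h^{\rm g}\|^2\|F^{\rm g}\|^2+\Big[\|d^{\rm c}\|^2\|F^{\rm g}\|^2+\|h^{\rm g}\|^2\|F^{\rm c}\|^2\Big].$$

The first two terms are at least $Q_{\rm cyc}^2$ and $Q_{\rm lag}^2$. The bracket is at least $Q_{\rm pump}^2/s^2$. By the arithmetic–geometric mean inequality, it is also at least $2|Q_{\rm cyc}Q_{\rm lag}|$. This proves Eq. (7), and hence Eq. (8).

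Equation (9) follows from $Q^2\le(1+s^2)(Q_{\rm cyc}^2+Q_{\rm pump}^2/s^2)$. Equation (10) follows from Eq. (S5), because Eq. (S6) implies $\|d^{\rm c}\|^2\Sigma\ge Q_{\rm cyc}^2+Q_{\rm pump}^2/s^2$.

The proof of Eq. (7) also works with $\ell$ replaced by $(w^++w^-)/2$ and $F$ by $J/\ell$ in all definitions. Then $\Sigma$ becomes the pseudo-entropy production, so the corresponding refinement of Eq. (2) [8,9] is strengthened too.

To prove Eq. (6), we use the argument behind Wielandt's inequality [17]. Take admissible $r$, $\mathsf G_0$ and $\lambda$, and let $\bar\phi$ minimize $\mathsf G_0(1,\phi)$. Then $X=(1,\bar\phi)$ is $\mathsf G_0$-orthogonal to every $Y=(0,\phi)$.

Fix $t$, rescale $X$ and $Y$ to unit $\mathsf G_t$-length, and let $\rho$ be their $\mathsf G_t$ inner product. Since $\mathsf G_0(X+Y)=\mathsf G_0(X-Y)$,

$$\frac{1+\rho}{1-\rho}=\frac{\mathsf G_t(X+Y)}{\mathsf G_t(X-Y)}\le e^r,\qquad\text{so}\qquad\rho\le\tanh\frac r2 .$$

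Thus $d+\nabla\bar\phi$ makes an angle of cosine at most $\tanh(r/2)$ with every gradient. Its projection on the gradients is $d^{\rm g}+\nabla\bar\phi$, and the remainder is $d^{\rm c}$. At each instant, the ratio of their lengths is therefore at most $\sinh(r/2)$. Squaring, integrating and letting $r\downarrow R$ proves Eq. (6).

## III. Optimality

**We construct protocols that saturate the bounds for any prescribed loop.**

Fix $C^1$ periodic functions $\ell_e(t/\tau)>0$ and $d_e(t/\tau)$ with $0<s<\infty$. The tilt $s$ does not depend on $\tau$. With $\bar\phi$ the minimizer in Eq. (4) and $(\alpha,\beta)\ne(0,0)$, define

$$F=\varepsilon\big[\alpha d^{\rm c}+\beta(d^{\rm g}+\nabla\bar\phi)\big],\qquad p_i(t)=\frac1N+\int_0^tdt'\,(\nabla^{\rm T}\ell F)_i .$$

Minimality makes $d^{\rm g}+\nabla\bar\phi$ orthogonal to all static gradients, so $p$ is periodic. It is positive for small $\varepsilon$. Set

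$$w_e^\pm=\frac{\pm\ell_eF_e}{1-e^{\mp F_e}},\qquad k_e^+=\frac{w_e^+}{p_i},\qquad k_e^-=\frac{w_e^-}{p_j}.$$

These rates have cyclic state $p$, force $F$ and conductance $\ell$. Direct substitution gives

$$Q_{\rm cyc}=\varepsilon\alpha\|d^{\rm c}\|^2,\qquad Q_{\rm pump}=\varepsilon\beta s^2\|d^{\rm c}\|^2,\qquad\Sigma=\varepsilon^2(\alpha^2+\beta^2s^2)\|d^{\rm c}\|^2 .$$

Hence $\|d^{\rm c}\|^2\Sigma=Q_{\rm cyc}^2+Q_{\rm pump}^2/s^2$ exactly. It remains to show that $V/(2\|d^{\rm c}\|^2)\to1$.

At fixed $\tau$, the variance is continuous in $\varepsilon$. At $\varepsilon=0$ we have $k^\pm=N\ell$, $Q=0$ and $V=2\|d^{\rm c}\|^2+2\|h^{\rm g}\|^2$. Equation (S3) becomes $\dot\psi=N\nabla^{\rm T}\ell h$, with $\psi$ periodic.

Write $d^{\rm g}=\nabla\phi$, take $\phi$ and $\psi$ with zero sum, and put $\eta=\psi+\phi$. Then $h^{\rm g}=\nabla\eta$ and $\dot\eta-\dot\phi=N\nabla^{\rm T}\ell\nabla\eta$. Multiplying by $\eta$ and integrating over a period gives

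$$N\|h^{\rm g}\|^2=-\int_0^\tau dt\,\eta\cdot\dot\phi\le C\|h^{\rm g}\|\Big(\int_0^\tau dt\,|\dot\phi|^2\Big)^{1/2}.$$

The last step uses the Poincaré inequality on the connected graph, with $C$ independent of $\tau$. Thus $\|h^{\rm g}\|^2=O(1/\tau)$, while $\|d^{\rm c}\|^2\propto\tau$.

Taking $\varepsilon\to0$ and then $\tau\to\infty$, the ratio of the two sides of Eq. (7) tends to one. For $\alpha=0$, the field $\ln(k^+/k^-)=F+\nabla\ln p$ is a gradient, so detailed balance holds and the first inequality of Eq. (8) is saturated. For $\alpha=\beta$, the ratio $2Q^2/(V\Sigma)$ tends to $1+s^2$.

## IV. Confinement of the Cyclic State

**We bound the cyclic state uniformly in the driving speed and deduce Eqs. (11) and (12).**

The estimate is a stability property in the sense of Ref. [18]. Its last step counts polynomial degrees in a tree formula, as was done for static response in Ref. [19].

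Let $K=e^A$. For a nonempty proper subset $S$ of states, let ${\rm In}_t(S)$ and ${\rm Out}_t(S)$ be the fluxes into and out of $S$ computed with the rates $k(t)$ and the fixed distribution $\bar\pi$. We claim that

$${\rm In}_t(S)\le K\,{\rm Out}_t(S)\ \text{ for all }S,t\quad\Longrightarrow\quad\mathcal D(p(t),\bar\pi)\le nA\ \text{ for all }t. \tag{S7}$$

*An auxiliary control problem.* Consider a controlled Moran-type walk on subsets, absorbed at the empty and full sets. At $S$, a controller chooses $i\in S$ and $j\notin S$. The walk moves to $S\cup\{j\}$ with weight $K\bar\pi_i$, or to $S\setminus\{i\}$ with weight $\bar\pi_j$. Every policy is absorbed almost surely.

Let $g(S)$ be the maximal probability of reaching the full set. It is attained by a stationary deterministic policy and satisfies the Bellman equation [20]. For all $i\in S$ and $j\notin S$, that equation implies

$$\frac{g(S)-g(S\setminus\{i\})}{\bar\pi_i}\ge K\,\frac{g(S\cup\{j\})-g(S)}{\bar\pi_j}. \tag{S8}$$

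Under any policy, $\bar\pi(S)$ is a submartingale, and it is a martingale if $K=1$. In particular, $g(S)\ge\bar\pi(S)$.

*An invariant polytope.* Let $\mathcal P$ be the set of distributions with $p(S)\le g(S)$ for all $S$. It contains $\bar\pi$. Suppose that $p\in\mathcal P$ has $p(S)=g(S)$, and write $u=p/\bar\pi$. Then

$$p_i\ge g(S)-g(S\setminus\{i\})\quad(i\in S),\qquad p_j\le g(S\cup\{j\})-g(S)\quad(j\notin S).$$

Equation (S8) gives $u_i\ge Ku_j$ for every such pair. With $m=\min_{i\in S}u_i$,

$$\dot p(S)\le\frac mK\,{\rm In}_t(S)-m\,{\rm Out}_t(S)\le0 .$$

Also $\dot p_i\ge0$ wherever $p_i=0$. The velocity thus respects every active constraint, and $\mathcal P$ is forward invariant by Nagumo's theorem [21]. All solutions converge to the cyclic state, so that state lies in $\mathcal P$. Consequently,

$$\frac{u_i}{u_j}\le\frac{\bar\pi_j}{\bar\pi_i}\,\frac{g(\{i\})}{1-g(\{j\}^{\rm c})}, \tag{S9}$$

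where $\{j\}^{\rm c}$ is the complement of $\{j\}$.

*Counting degrees.* Freeze the optimal policy and regard $K$ as a variable. The forest formula for absorption probabilities [22] gives $g(S)=a_S(K)/Z(K)$ and $1-g(S)=b_S(K)/Z(K)$. Here $a_S$ and $b_S$ are sums over spanning forests rooted at the two absorbing sets, and $Z$ is independent of $S$. Each forest contributes the product of one transition weight from each of the $2^N-2$ transient subsets.

Thus $a_S$ and $b_S$ are polynomials with nonnegative coefficients and degree at most $2^N-2$. It follows that $a_S(K)\le K^{2^N-2}a_S(1)$ and $b_S(K)\ge b_S(1)$. At $K=1$, the martingale property makes the right side of Eq. (S9) equal to one. Hence $u_i/u_j\le K^{2^N-2}$.

For uniform $\bar\pi$ and $K>1$, the walk is a gambler's ruin, with $g(S)=(1-K^{-|S|})/(1-K^{-N})$. Equation (S9) then gives $u_i/u_j\le K^{N-1}$. This proves Eq. (S7).

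*Consequences.* We use that the logarithmic mean is increasing in both arguments and homogeneous of degree one.

Suppose that $\mathcal D(\pi(t),\bar\pi)\le A$. The fluxes of $\pi(t)$ balance across every cut, so the hypothesis of Eq. (S7) holds. The triangle inequality gives $\mathcal D(p(t),\pi(t))\le(n+1)A$. The ratio of each conductance to its frozen value lies between $\min_i(p_i/\pi_i)$ and $\max_i(p_i/\pi_i)$, and the same bounds hold for $\mathsf G_t$. This proves Eq. (11).

Suppose instead that $\bar k\le k(t)\le K\bar k$. The static fluxes balance across every cut, so Eq. (S7) again applies. If $\bar\ell$ denotes the static conductances, then $\ell_e(t)/\bar\ell_e\in[\min_iu_i,\,K\max_iu_i]$. For constant $d$ that is not a gradient, this gives $R\le(n+1)A$, and Eq. (12) follows from Eq. (9). A constant gradient $d$ has $Q=V=0$ and is excluded from the ratio.

## V. Models

**We derive the results quoted for the two examples.**

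### A. Two-level pumps

Orient both edges from level 0 to level 1. Put $\gamma=\Gamma_1/(\Gamma_1+\Gamma_2)$ and $\ell=\ell_1+\ell_2$. For increments $d=(\omega,0)$, the gradient part is $d^{\rm g}=\gamma\omega\,(1,1)$, so

$$s^2=\min_{z_0}\frac{\int dt\,\ell\,(\gamma\omega-z_0)^2}{\int dt\,\ell\,\omega^2\gamma(1-\gamma)}. \tag{S10}$$

For the heat pump, $\gamma=1/2$. Take $2z_0$ to be the harmonic mean of $\omega_{\max}$ and $\omega_{\min}$. Then

$$s\le\max_t\Big|1-\frac{2z_0}{\omega}\Big|=\frac{\omega_{\max}-\omega_{\min}}{\omega_{\max}+\omega_{\min}},$$

which gives Eq. (14).

For the quantum dot, take $d=(1,0)$, $k_\nu^+=\Gamma_\nu f$ and $k_\nu^-=\Gamma_\nu(1-f)$, with $\Gamma_1+\Gamma_2=1$. Let $\gamma=(1+\kappa\sigma)/2$, where $0<\kappa<1$ and $\sigma(t)=+1,-1$ on the two half periods. Then

$$R=\ln\frac{1+\kappa}{1-\kappa},\qquad\sinh^2\frac R2=\frac{\kappa^2}{1-\kappa^2}.$$

For constant $\ell$, Eq. (S10) gives $s^2=\kappa^2/(1-\kappa^2)$, so Eq. (6) is attained. Smoothed square waves approach this value and can be used in Sec. III.

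Choose the Fermi factor $f=p_1+\dot p_1$, with $p_1(t)=\tfrac12+\varepsilon\int_0^t\sigma\,dt'$. Then $Q=\kappa\varepsilon\tau/2$, and $\Sigma=4\varepsilon^2\tau$ to leading order in $\varepsilon$.

Write $h=\tfrac12(z+1,\,z-1)$. Equation (S3) becomes $\dot z=z+\kappa\sigma$, whose periodic solution has $z(\tau/2)=-z(0)=\kappa\tanh(\tau/4)$. With $b=(4/\tau)\tanh(\tau/4)$, it follows that

$$\int_0^\tau dt\,\sigma\dot z=\kappa\tau b,\qquad\int_0^\tau dt\,z^2=-\kappa\int_0^\tau dt\,\sigma z=\kappa^2\tau(1-b).$$

Equation (S4) gives $Q'=bQ$. As $\varepsilon\to0$, Eq. (S2) gives

$$V=\frac18\int_0^\tau dt\,(1+2\kappa\sigma z+z^2)=\frac\tau8\,(1-\kappa^2+\kappa^2b).$$

Combining these expressions yields Eq. (13).

### B. Ring pump

Let $N$ be even and $\pi_i^{(m)}\propto e^{-A|i-m|}$, with distances measured on the ring. During the $m$th of $N$ equal time steps, interpolate $\pi(t)$ linearly from $\pi^{(m)}$ to $\pi^{(m+1)}$.

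Give the edge $(i,i+1)$ the weight $c_i=\max(\pi_i,\pi_{i+1})$, with rates $c_i/\pi_i$ and $c_i/\pi_{i+1}$. These rates satisfy detailed balance and lie in $[1,e^A]$. Count windings, so that $d_e=1/N$.

We use the standard leading adiabatic limits as $\tau\to\infty$. The conductances tend to $c$, and the variance is the integral of the frozen equilibrium variance,

$$V\simeq2\int_0^\tau dt\,\Big(\sum_i1/c_i\Big)^{-1}.$$

The current $J$ minimizes $\sum_iJ_i^2/c_i$ among flows with $\nabla^{\rm T}J=\dot\pi$.

The edge opposite the well has $c_i\le\delta:=e^{-A(N/2-1)}$, so $V\le2\tau\delta$. The trial flow $\tilde J_i=N\pi_i^{(m)}/\tau$ has the required divergence. It also satisfies $\tilde J_i/c_i\le Ne^A/\tau$, because $\pi_i(t)\ge e^{-A}\pi_i^{(m)}$. Hence $\Sigma\le N^2e^A/\tau$.

The minimizing flow is $J_i=\tilde J_i-J_0$, where

$$J_0=\frac{\sum_i\tilde J_i/c_i}{\sum_i1/c_i}\le\frac{N^2e^A\delta}{\tau}=\frac\epsilon\tau .$$

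Therefore $Q=1-\int_0^\tau dt\,J_0\ge1-\epsilon$ and $V\Sigma\le2\epsilon$. For $\epsilon<1$ we conclude that

$$\lim_{\tau\to\infty}\frac{2Q^2}{V\Sigma}\ge\frac{(1-\epsilon)^2}{\epsilon}.$$
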